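\documentclass{amsart}
\usepackage{mathrsfs,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}{Open Problem}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dimh}{\dim_{\rm H}}
\renewcommand{\P}{\mathrm{P}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Zeros of the Slices of Brownian Sheet]{Zeros of the Slices of
Brownian Sheet:\\ Multiplicity, Capacity, and the Exact Gauge}
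\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact sets contain an $s$ for which the slice
$t\mapsto B(s,t)$ of $d$-dimensional Brownian sheet has $k$ zeros, or
infinitely many zeros. When $d=3$, no slice vanishes twice. When $d=2$,
some slices have uncountably many zeros, and the exact Hausdorff gauge of
the largest zero-sets is $1/\log(1/r)$. Parallel results hold for double
points when $d=5$ and $d=4$. This solves three problems of Khoshnevisan.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $B=\{B(s,t)\}_{s,t\ge0}$ be Brownian sheet with values in $\R^d$. Its
$d$ coordinates are independent, continuous, centered Gaussian fields with
covariance $(s\wedge u)(t\wedge v)$. For $s>0$, the path $t\mapsto B(s,t)$
is called the \emph{slice} along $s$. We study its zero-set,
\begin{equation}
 T(s):=\{t>0:\ B(s,t)=0\}.
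\end{equation}

If $s$ is fixed and $d\ge2$, then $T(s)$ is a.s.\ empty. Orey and Pruitt
\cite{OP} showed that some slice has a zero precisely when $d\le3$. The
main theorem of Khoshnevisan \cite[Theorem 1.1]{Kh} locates those slices:
\begin{equation}\label{eq:Kh}
 \P\{T(s)\ne\varnothing\text{ for some }s\in F\}>0
 \ \Longleftrightarrow\ \Cp_{U_{(d-2)/2}}(F)>0.
\end{equation}
Here and below, $F\subset(0,\infty)$ is non-random, non-empty, and compact.
The kernel $U_\beta(h)$ is $|h|^{-\beta}$, $1\vee\log(1/|h|)$, or $1$,
according as $\beta>0$, $\beta=0$, or $\beta<0$. Appendix \ref{app:A}
defines the capacities $\Cp_g$, the Hausdorff measures $\HH_\varphi$, and
the Kolmogorov entropy $\K_E(r)$.

It is also shown in \cite{Kh} that every $T(s)$ has Hausdorff dimension zero
when $d\in\{2,3\}$. Open Problem 1 of that paper asks whether every $T(s)$
is finite. The conjectured answer is ``no,'' with the suggestion that some
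$T(s)$ has positive Hausdorff measure in a suitable gauge.

Our first result extends \eqref{eq:Kh} to every finite multiplicity.

\begin{thm}\label{thm:k}
For all $d\ge1$ and all integers $k\ge1$,
\begin{equation}
 \P\{\#T(s)\ge k\text{ for some }s\in F\}>0
 \ \Longleftrightarrow\ \Cp_{U_{(d-2)/2}^k}(F)>0.
\end{equation}
\end{thm}

The case $d=3$, $k=2$ is critical. There the kernel is $1/|h|$, for which
all compact subsets of $\R$ have capacity zero. Hence \emph{almost surely, no
slice of the three-dimensional sheet has two zeros}, and the conjecture
fails when $d=3$. The next result implies that it holds when $d=2$.

\begin{thm}\label{thm:inf}
For all $d\ge1$ the following are equivalent:
\begin{enumerate}
\item[(i)] With positive probability, $T(s)$ is infinite for some $s\in F$.
\item[(ii)] Almost surely, $T(s)$ has the cardinality of the continuum for
some $s\in F$.
\item[(iii)] There is a single probability measure on $F$ whose
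$U_{(d-2)/2}^k$-energy is finite for every $k\ge1$.
\end{enumerate}
\end{thm}

We next ask how large $T(s)$ can be when $d=2$. Call a gauge $\varphi$
\emph{admissible} if $\varphi(r)=1/\psi(U_0(r))$, where
$\psi:[1,\infty)\to(0,\infty)$ is non-decreasing and unbounded, and
$\psi(x)/x$ is non-increasing. For such a gauge define
\begin{equation}\begin{gathered}
 \Psi(x):=\int_1^x\frac{\psi(y)}{y}\,dy,\qquad
 f_\varphi(h):=e^{\Psi(U_0(h))},\\
 \Delta_\varphi(F):=\sup\big\{\lambda\ge0:\
 \Cp_{f_\varphi^\lambda}(F)>0\big\}\in[0,\infty].
\end{gathered}\end{equation}

\begin{thm}\label{thm:gauge}
Let $d=2$. There is an absolute constant $c$ such that, for every
admissible $\varphi$ and every $F$,
\begin{equation}
 \frac1c\,\Delta_\varphi(F)\le\sup_{s\in F}\HH_\varphi(T(s))
 \le c\,\Delta_\varphi(F)\qquad\text{a.s.}
\end{equation}
\end{thm}

For example, if $\varphi=U_0^{-\alpha}$ with $0<\alpha\le1$, then
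$f_\varphi$ is a constant multiple of $\exp(U_0^\alpha/\alpha)$. When
$\alpha=1$ we have $\Delta_\varphi(F)=\dimh F$. So $F$ contains a slice whose
zero-set has positive measure in the gauge $1/\log(1/r)$ if and only if
$\dimh F>0$. No smaller gauge detects the zeros of any slice, even if
irregular gauges are allowed.

\begin{thm}\label{thm:max}
Let $d=2$. Outside a single null set, for all compact
$F,J\subset(0,\infty)$,
\begin{equation}\label{eq:e}
 \limsup_{r\to0}\ \sup_{s\in F}\frac{\K_{T(s)\cap J}(r)}{\log(1/r)}\le e,
\end{equation}
and for every gauge $\varphi$, admissible or not,
\begin{equation}\label{eq:all}
 \HH_\varphi(T(s))>0\text{ for some }s>0
 \ \Longleftrightarrow\ \liminf_{r\to0}\varphi(r)\log(1/r)>0.
\end{equation}
\end{thm}

\begin{rems}
\begin{enumerate}
\item It follows that $0<\sup_{s>0}\HH_{1/U_0}(T(s))\le e$ a.s. We do not
determine the value of this supremum; see Section \ref{sec:open}.
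\item The order $\log(1/r)$ in \eqref{eq:e} is optimal, by \eqref{eq:all}.
The bound stated in \cite[Section 6]{Kh} is of order $\log^3(1/r)$. Chen and
Woessner \cite{CW} proved a polylogarithmic bound along all lines in their
solution of Open Problem 4 of \cite{Kh}.
\end{enumerate}
\end{rems}

The same methods apply to the set of double times of a slice,
\begin{equation}
 \Y(s):=\{(t_1,t_2):\ 0<t_1<t_2,\ B(s,t_1)=B(s,t_2)\}.
\end{equation}
Lyons \cite{Lyons} proved that some $\Y(s)$ is non-empty precisely when
$d\le5$, and \cite[Theorem 1.4]{Kh} is the corresponding capacity criterion.

\begin{thm}\label{thm:double}
If $d\ge4$, then Theorems \ref{thm:k} and \ref{thm:inf} hold with $\Y(s)$
and $U_{(d-4)/2}$ in place of $T(s)$ and $U_{(d-2)/2}$. If $d=4$, then in
addition:
\begin{enumerate}
\item For admissible $\varphi$, there is a.s.\ an $s\in F$ with
$\HH_\varphi(\Y(s))>0$ if and only if $\Delta_\varphi(F)>0$.
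\item Outside a single null set,
$\sup_{s\in F}\K_{\Y(s)\cap E}(r)=O(\log(1/r))$ as $r\to0$, for all $F$ and
all compact $E\subset\{0<t_1<t_2\}$, and \eqref{eq:all} holds for $\Y(s)$.
\end{enumerate}
\end{thm}

Thus every $\Y(s)$ has at most one element when $d=5$. When $d=4$, every
$\Y(s)$ has dimension zero, but some are uncountable. This answers Open
Problems 2 and 3 of \cite{Kh}, with the trivial diagonal $t_1=t_2$ removed.

Our results have counterparts for one planar Brownian motion, with a point
of the plane in the role of $s$. Points of uncountable multiplicity were
found by Dvoretzky, Erd\H{o}s, and Kakutani \cite{DEK}. For the capacity
criterion for $k$-multiple points see Fitzsimmons and Salisbury \cite{FS}.
Cammarota and M\"orters \cite{CM} found the critical power of the logarithm
for the level sets. Zhao and Zhao \cite{ZZ} have recently treated general
gauges, with a lower-limit criterion of the same kind as \eqref{eq:all}. For
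the sheet, multiple points in critical dimensions are studied in
\cite{DKNWX,DM}. The decoupling theorem of \cite{DKNWX} concerns times that
have no coordinate in common, whereas the times here all share the
coordinate $s$. Our proofs do not use these results. The main new step is
Proposition \ref{pr:energy}, an energy bound for Wiener measure conditioned
to vanish on a random Cantor set.

Section \ref{sec:prelim} collects some Gaussian estimates. Theorem
\ref{thm:k} is proved in Section \ref{sec:k}, in a form that covers any
linear relations among finitely many values of a slice. Sections
\ref{sec:lower} and \ref{sec:upper} prove Theorems \ref{thm:gauge} and
\ref{thm:max}. Theorems \ref{thm:inf} and \ref{thm:double} follow in Sections
\ref{sec:inf} and \ref{sec:double}.

We write $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm, and
$\pi_i$ for the $i$th coordinate projection. The letter $c$ stands for a
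positive finite constant that may vary from one occurrence to the next.
Symmetric matrices are ordered by $\preceq$ as quadratic forms, and $\asymp$
means comparability up to constants.

\section{Preliminary Gaussian Estimates}\label{sec:prelim}

We begin with two reductions. Each kernel $g$ in this paper is
non-increasing in $|h|$ and satisfies $g(2h)\asymp g(h)$. By splitting $F$
into finitely many pieces and scaling, \emph{we may assume that
$F\subseteq[1,2]$}. Put
\[
 W_s(t):=s^{-1/2}B(s,t)\qquad(1\le s\le2).
\]
Each $W_s$ is a standard Brownian motion, and $(s,t)\mapsto W_s(t)$ is a.s.\
locally H\"older continuous of every order less than $1/2$.

Second, we work on the completed canonical space. Conditions such as
$\#T(s)\ge k$ or $\HH_\varphi(T(s))>b$, with $\varphi$ admissible, define
Borel sets of pairs $(\omega,s)$. The projection of such a set is an event,
and on that event $s$ can be selected measurably
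\cite[Theorems 18.1 and 21.10]{Kechris}.

If $\varphi$ is admissible, then for $a,x\ge1$ and $0<\theta<1$,
\begin{equation}\label{eq:psi}
 \psi(ax)\le a\psi(x),\qquad \Psi(ax)\le a\Psi(x)+\Psi(a),\qquad
 \Psi(x^\theta)\le\theta\Psi(x).
\end{equation}
The last two bounds follow by changes of variables. Moreover, $\psi$ is
continuous, $\Psi$ is Lipschitz, $\log x=o(\Psi(x))$ as $x\to\infty$, and
$\varphi(ar)/\varphi(r)\to1$ as $r\to0$. In particular, $\HH_\varphi$ is
invariant under dilations.

\begin{lem}\label{lem:01}
Let $\varphi$ be admissible. The event that some $s\in F$ satisfies
$\HH_\varphi(T(s))>b$ has probability zero or one. The same holds for $\Y(s)$.
\end{lem}

\begin{proof}
The event is invariant under $B\mapsto2^{-1/2}B(\cdot,2\,\cdot)$. This map
preserves the law of $B$. It is mixing, because $B$ is Gaussian and the
covariance of $B(s,t)$ and $2^{-n/2}B(u,2^nv)$ tends to zero as $n\to\infty$.
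\end{proof}

Covariances always refer to one of the $d$ coordinates. For a positive
definite $q\times q$ matrix $\Sigma$ and a $q\times d$ matrix $z$, let
\[
 \gamma_\Sigma(z):=\det(2\pi\Sigma)^{-d/2}
 \exp\big(-\tfrac12\tr z^\top\Sigma^{-1}z\big).
\]
If $Y-z$ has i.i.d.\ centered Gaussian columns with covariance $\Sigma'$, then
\begin{equation}\label{eq:conv}
 \E\gamma_\Sigma(Y)=\gamma_{\Sigma+\Sigma'}(z).
\end{equation}
For jointly Gaussian vectors,
\begin{equation}\label{eq:det}
 \det\Cov(Y,Y')=\det\Cov(Y)\cdot\det\Cov(Y'\mid Y),
\end{equation}
where $\Cov(Y,Y')$ denotes the covariance matrix of the combined vector.
Conditioning on further Gaussian variables can only decrease a conditional
covariance.

For the rest of this section fix $p\in\{1,2\}$ and $0\le\rho<1$, and put
$h:=1-\rho^2$. Let $(w_i,w_i')$, $1\le i\le p$, be independent pairs of
linear Brownian motions, each pair having correlation $\rho$. Define
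\[
 X(t):=\sum_{i\le p}w_i(t_i),\qquad X'(t):=\sum_{i\le p}w_i'(t_i)
 \qquad(t\in[1,2]^p).
\]
All finite sets $A\subset[1,2]^p$ below are such that each $\pi_i$ is
injective on $A$. Then $X(A):=(X(a))_{a\in A}$ is non-degenerate, and we set
\begin{equation}\label{eq:E}
 \EE(A,A'):=\left(\frac{\det\Cov(X(A))\,\det\Cov(X'(A'))}
 {\det\Cov(X(A),X'(A'))}\right)^p.
\end{equation}
This equals $\prod_j(1-\rho^2\sigma_j^2)^{-p}$, where the $\sigma_j$ are the
canonical correlations of $X(A)$ and $X(A')$. Hence it is non-decreasing in
$\rho$.

The next lemma bounds the cost of adding one point.

\begin{lem}\label{lem:add}
We have $\EE(\{t\},\{t'\})\le\min(1/h,\,8/\|t-t'\|)^p$. If $a\in A$ and
$t\notin A$, then
\[
 \frac{\EE(A\cup\{t\},A')}{\EE(A,A')}\le\min\left(\frac1h,\
 \frac{4\|t-a\|}{\max_i\dist(t_i,\pi_i(A\cup A'))}\right)^p.
\]
\end{lem}

\begin{proof}
By \eqref{eq:det} the ratio is $(v/v')^p$, where
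\[
 v:=\Var(X(t)\mid X(A)),\qquad v':=\Var(X(t)\mid X(A),X'(A')).
\]
Clearly $v\le\Var(X(t)-X(a))\le2\|t-a\|$. We can write
$X=\rho X'+h^{1/2}X''$, where $X''$ is an independent copy of $X'$.
Conditioning on all of $X'$ shows that $v'\ge hv$. Next let
$\eta:=\dist(t_i,\pi_i(A\cup A'))\le1$. Condition on all values of all the
Brownian motions, except those of $(w_i,w_i')$ on $(t_i-\eta,t_i+\eta)$. What
remains is a Brownian bridge, so $v'\ge\eta/2$. The first assertion is the
same computation with $A=\varnothing$ and $v\le4$.
\end{proof}

Once the points are well separated, any number of points can be added near
them at a bounded cost.

\begin{lem}\label{lem:cluster}
Suppose that, for each $i$, the $i$th coordinates of the $n:=\#A+\#A'$
points of $A$ and $A'$ are at mutual distance at least $2\eta$. If
$A\subseteq\tilde A\subseteq A+[0,\eta]^p$ and
$A'\subseteq\tilde A'\subseteq A'+[0,\eta]^p$, then
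$\EE(\tilde A,\tilde A')\le4^n\EE(A,A')$.
\end{lem}

\begin{proof}
Let $Y$ list the increments $X(t)-X(a)$, where $t\in\tilde A\setminus A$
and $a$ is the point of $A$ with $t\in a+[0,\eta]^p$. Define $Y'$ likewise.
In the determinants we may replace $X(\tilde A)$ by $(Y,X(A))$, and
$X'(\tilde A')$ by $(Y',X'(A'))$. The vectors $Y$ and $Y'$ use Brownian
increments over disjoint time sets, so they are independent.

Let $V:=(X(A),X'(A'))$. Every linear functional of $V$ has the form
$\sum_i\int(f_i\,dw_i+f_i'\,dw_i')$, where $f_i$ and $f_i'$ are constant on
each gap of $\{0\}\cup\pi_i(A\cup A')$ and vanish after the last point. The
set $\pi_i(A\cup A')+[0,\eta]$ covers at most half of each gap. Therefore
conditioning on all increments over these sets leaves at least half of the
variance. It follows that $\Cov(V\mid Y,Y')\succeq\frac12\Cov(V)$, whence
\[
 \det\Cov(Y,Y',V)\ge2^{-n}\det\Cov(Y)\det\Cov(Y')\det\Cov(V).
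\]
Also, $\det\Cov(Y,X(A))\le\det\Cov(Y)\det\Cov(X(A))$, and similarly with
primes. Insert these bounds in \eqref{eq:E} and recall that $p\le2$.
\end{proof}

\section{Proof of Theorem \ref{thm:k}}\label{sec:k}

Let $L$ be a real $q\times n$ matrix of rank $q$. For $t\in(0,\infty)^n$ let
$\B(s,t)$ be the $n\times d$ matrix with rows $B(s,t_1),\dots,B(s,t_n)$.
Define
\[
 \mathcal Z_L:=\{s>0:\ L\B(s,t)=0\text{ for some $t$ with distinct
 coordinates}\}.
\]
The relevant kernel is
\[
 g_L(h):=\int_{[0,1]^n}\det\big(LD(h,x)L^\top\big)^{-d/2}\,dx,\qquad
 D(h,x):=\diag(|h|+|x_i|).
\]

\begin{thm}\label{thm:L}
$\P\{\mathcal Z_L\cap F\ne\varnothing\}>0$ if and only if $\Cp_{g_L}(F)>0$.
\end{thm}

The proof follows the maximal-inequality method of \cite{KS} and
\cite[Section 4]{Kh}. To handle several times on one slice we also pin the
sheet, an idea found in \cite{KX,DKNWX}.

A \emph{box} is a set $Q=\prod_i[a_i,a_i+\delta]$, where $\delta\in(0,\frac12)$
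and the $a_i>\delta$ are rational, and $|a_i-a_j|\ge4\delta$ for $i\ne j$.
Every $t$ with distinct positive coordinates lies in a box. Fix a box, and
put $Q':=\prod_i[a_i,a_i+2\delta]$ and $b_i:=a_i+3\delta$. Uniformly for
$v\in Q'$, the matrix $[v_i\wedge v_j]$ is comparable to the identity.

For $0<\e<1$ and a finite measure $\mu$ on $[1,2]$, define
\begin{align*}
 J_\e(\mu)&:=\int\mu(du)\int_{Q'}\gamma_{\e LL^\top}(L\B(u,v))\,dv,\\
 \mathcal I_\e(\mu)&:=\iint g_L(\e+|s-u|)\,\mu(ds)\,\mu(du)<\infty.
\end{align*}
Constants in this section do not depend on $\e$ or $\mu$.

\begin{lem}\label{lem:mom}
$\E J_\e(\mu)\ge c^{-1}\mu([1,2])$ and
$\E[J_\e(\mu)^2]\le c\,\mathcal I_\e(\mu)$.
\end{lem}

\begin{proof}
The first bound is immediate from \eqref{eq:conv}. For the second, let
$s\le u$ and $t,v\in Q'$. Put $Y:=\B(s,t)+\e^{1/2}\mathbf g$ and
$Y':=\B(u,v)+\e^{1/2}\mathbf g'$, where $\mathbf g$ and $\mathbf g'$ are
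standard Gaussian matrices, independent of each other and of $B$. By
\eqref{eq:conv},
\begin{equation}\label{eq:two}
 \E\big[\gamma_{\e LL^\top}(L\B(s,t))\,\gamma_{\e LL^\top}(L\B(u,v))\big]
 =c\det\Cov(LY,LY')^{-d/2}.
\end{equation}
The open intervals with centers $v_i$ and radii $|t_i-v_i|/2$ are disjoint
and contain no $t_j$. Condition on $\mathbf g$ and on the slice along $s$
outside these intervals. This gives
\[
 \Cov(Y'\mid Y)\succeq\e\,\mathrm{Id}+(u-s)[v_i\wedge v_j]
 +\tfrac14\diag(|t_i-v_i|)\succeq c^{-1}D(\e+u-s,t-v).
\]
Also $\Cov(Y)\succeq c^{-1}\mathrm{Id}$. By \eqref{eq:det}, the quantity
\eqref{eq:two} is therefore at most
$c\det(LD(\e+u-s,t-v)L^\top)^{-d/2}$. Integration finishes the proof.
\end{proof}

For $s\in[1,2]$ and $t\in Q$, let $\mathscr F_{s,t}$ be generated by the
variables $B(u,v)$ with $u\le s$ and $v\notin\bigcup_i(t_i,b_i)$.

\begin{lem}\label{lem:max}
For non-negative $Y\in L^2(\P)$, let $Y^*$ be the supremum of
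$\E[Y\mid\mathscr F_{s,t}]$ over rational $(s,t)\in[1,2]\times Q$. Then
$\E[(Y^*)^2]\le4^{n+1}\E[Y^2]$.
\end{lem}

\begin{proof}
Let $\hat B$ be the white noise of $B$. For an orthogonal projection $\Pi$
of $L^2(\R_+^2;\R^d)$, let $\E_\Pi$ denote conditional expectation given all
variables $\hat B(\Pi f)$. It maps $\exp(\hat B(f)-\frac12\|f\|_2^2)$ to the
same expression with $\Pi f$ in place of $f$. These exponentials span a dense
subspace of $L^2(\P)$. Hence $\E_\Pi\E_{\Pi'}=\E_{\Pi\Pi'}$ whenever $\Pi$
and $\Pi'$ commute.

Let $\Pi^0_s$ be multiplication by the indicator of $[0,s]\times\R_+$. Let
$\Pi^i_{t_i}$ replace each $f(u,\cdot)$ on $(t_i,b_i)$ by its average over
that interval. These $n+1$ projections commute, each increases with its
parameter, and their product corresponds to $\mathscr F_{s,t}$. So
$\E[\,\cdot\mid\mathscr F_{s,t}]$ is a composition of conditional
expectations along $n+1$ one-parameter filtrations. Apply Doob's inequality
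$n+1$ times, as in Cairoli's argument.
\end{proof}

In the next result $\tau$ need not be a stopping time. This will matter in
Section \ref{sec:inf}.

\begin{prop}\label{pr:select}
Let $\tau$ be a random variable that lies in $\mathcal Z_L\cap[1,2]$ on an
event $G$. For every $\eta>0$ there is an event $G'\subseteq G$ such that
$\P(G\setminus G')<\eta$ and the measure $\mu:=\P(\{\tau\in\cdot\}\cap G')$
has finite $g_L$-energy.
\end{prop}

\begin{proof}
Fix a box $Q$ and, for now, any finite measure $\mu$ on $[1,2]$. Let
$s\le u$, $t\in Q$, and $v=t+x$ with $x\in[0,\delta]^n$. Given
$\mathscr F_{s,t}$, the matrix $\B(u,v)+\e^{1/2}\mathbf g$ is Gaussian with
mean $\B(s,t)+z$ and covariance $\Sigma$, where the rows of $z$ are
\[
 z_i=\frac{x_i}{b_i-t_i}\big(B(s,b_i)-B(s,t_i)\big),
\]
and
\[
 \Sigma=\e\,\mathrm{Id}+(u-s)[v_i\wedge v_j]
 +s\diag\Big(\frac{x_i(b_i-v_i)}{b_i-t_i}\Big)\asymp D(\e+u-s,x).
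\]
By \eqref{eq:conv}, almost surely for all rational $(s,t)$,
\begin{equation}\label{eq:star}
 J_\e(\mu)^*\ge\int_{[s,2]}\mu(du)\int_{[0,\delta]^n}
 \gamma_{L\Sigma L^\top}\big(L\B(s,t)+Lz\big)\,dx.
\end{equation}
Fatou's lemma extends this to all $(s,t)\in[1,2]\times Q$, if we approximate
$s$ from below.

Suppose that $L\B(s,t)=0$, and that $|B|\le M$ on
$[1,2]\times[0,\max_ib_i]$. The matrix
$\Sigma^{1/2}L^\top(L\Sigma L^\top)^{-1}L\Sigma^{1/2}$ is an orthogonal
projection, so
\[
 \tr\,(Lz)^\top(L\Sigma L^\top)^{-1}Lz\le\tr z^\top\Sigma^{-1}z\le cM^2.
\]
Then \eqref{eq:star}, and the monotonicity of $D(h,x)$ in each $x_i\ge0$, give
\begin{equation}\label{eq:star2}
 \int_{[s,2]}g_L(\e+u-s)\,\mu(du)\le c_{Q,M}\,J_\e(\mu)^*.
\end{equation}

Now choose finitely many boxes, and then $M$. Let $G'$ be the part of $G$ on
which $L\B(\tau,t)=0$ for some $t$ in one of these boxes, and the bound
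$|B|\le M$ holds for each of them. We can arrange that
$\P(G\setminus G')<\eta$. Take $\mu$ as in the statement, and put
\[
 S:=\mathbf 1_{G'}\int_{[\tau,2]}g_L(\e+u-\tau)\,\mu(du).
\]
By symmetry, $\E S\ge\frac12\mathcal I_\e(\mu)$. By \eqref{eq:star2} and
Lemmas \ref{lem:mom} and \ref{lem:max}, summed over the boxes,
$\E[S^2]\le c\,\mathcal I_\e(\mu)$. Hence $\mathcal I_\e(\mu)\le4c$. Let
$\e\downarrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
For necessity, apply Proposition \ref{pr:select} to a measurable selection
$\tau\in\mathcal Z_L\cap F$.

Conversely, let $\mu$ be a probability measure on $F$ of finite $g_L$-energy.
By Lemma \ref{lem:mom} and the Paley--Zygmund inequality, there is $\eta>0$
such that $\P\{J_\e(\mu)\ge\eta\}\ge\eta$ for all $\e$. So
$\limsup_jJ_{1/j}(\mu)>0$ with positive probability. In that case $L\B$
vanishes somewhere on the compact set $F\times Q'$, since otherwise
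$J_\e(\mu)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}]
Take $L$ to be the $k\times k$ identity. For $|h|\le1$,
\[
 g_L(h)=\Big(\int_0^1(|h|+x)^{-d/2}\,dx\Big)^k\asymp U_{(d-2)/2}(h)^k.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:gauge}: The Lower Bound}\label{sec:lower}

We treat zeros and double points together. Let $p\in\{1,2\}$ and $d=2p$. For
$t\in[1,2]^p$ define
\[
 X_s(t):=\begin{cases}W_s(t)&\text{if }p=1,\\
 W_s(3+t_2)-W_s(3-t_1)&\text{if }p=2.\end{cases}
\]
For $1\le s<u\le2$, the $d$ coordinates of $(X_s,X_u)$ are independent copies
of the pair $(X,X')$ of Section \ref{sec:prelim}, with $\rho=(s/u)^{1/2}$.
Thus $h=(u-s)/u\asymp u-s$.

\begin{thm}\label{thm:lower}
There is an absolute constant $c$ with the following property. If $\varphi$
is admissible, $\lambda>0$, and $\Cp_{f_\varphi^\lambda}(F)>0$, then with
positive probability $\HH_\varphi(X_s^{-1}\{0\})\ge\lambda/c$ for some
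$s\in F$.
\end{thm}

With Lemma \ref{lem:01}, the case $p=1$ gives the lower bound of Theorem
\ref{thm:gauge}.

We first build a random Cantor set, independently of $B$. Let $N$ be a large
absolute constant, and let $(n_j)$ be any sequence with
\begin{equation}\label{eq:nj}
 n_0\ge N,\qquad n_{j+1}\ge2n_j.
\end{equation}
Let $t_\varnothing$ be uniform on $[1,\frac32]^p$. For each binary word $w$
of length $j\ge0$, let $\xi_w$ have the probability density
$(2/n_j)\|x\|^{-p}$ on
\[
 \big\{x\in\R^p:\ e^{-3n_j/2}\le\|x\|\le e^{-n_j},\
 \min\nolimits_ix_i\ge\|x\|/2\big\}.
\]
Each coordinate of $\xi_w$ has density at most
$6e^{3n_j/2}/n_j\le e^{3n_j/2}$. We take all of these variables independent,
and denote the whole family by $\xi$. It ranges over a compact product space
$\Xi$. Define
\[
 t_{w0}:=t_w,\qquad t_{w1}:=t_w+\xi_w,\qquad
 A_j:=\{t_w:\ w\in\{0,1\}^j\}.
\]
The sets $A_j$ increase. Let $A_\infty\subset[1,2]^p$ be the closure of their
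union.

If $N$ is large, the following hold for every $\xi\in\Xi$:
\begin{enumerate}
\item[(G1)] If $w$ has length $j$, then all descendants of $t_w$ lie in the
cube $t_w+[0,2e^{-n_j}]^p$.
\item[(G2)] The $2^j$ points of $A_j$ differ from one another by at least
$10e^{-n_j}$ in every coordinate.
\end{enumerate}
Indeed, (G1) follows by summation. If the longest common prefix of two words
of length $j$ has length $i<j$, then the corresponding coordinates differ by
at least $\frac12e^{-3n_i/2}-2e^{-n_{i+1}}\ge10e^{-n_{i+1}}$. This proves (G2).

Let $(A_j')$ be an independent copy of $(A_j)$, and write
$\EE_j:=\EE(A_j,A_j')$.

\begin{prop}\label{pr:energy}
Put $\ell:=U_0(h)$ and $\nu(x):=\sum_{j:\,n_j\le x}2^j$. There are absolute
constants $N$ and $c_1$ such that \eqref{eq:nj} implies
\[
 \sup_{M\ge0}\E[\EE_M]\le c_1\ell
 \exp\Big(c_1\int_1^{32\ell}\nu(x)\,\frac{dx}{x}\Big).
\]
\end{prop}

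\begin{proof}
\emph{Step 1: Finitely many generations.} Reveal the points one at a time.
First come $t_\varnothing$ and $t'_\varnothing$, then the new points of $A_1$
and $A_1'$, then those of $A_2$ and $A_2'$, and so on. Then $\EE_k$ is a
product of one factor for each revealed point. The first factor is $1$. By
Lemma \ref{lem:add}, every factor is at most $h^{-p}\le e^{2\ell}$. Since
\begin{equation}\label{eq:log}
 \int_{\|y\|\le1}\min(1/h,1/\|y\|)^p\,dy\le c\ell,
\end{equation}
the second factor has conditional mean at most $c\ell$.

Consider the step that reveals $t=t_w+\xi_w$, where $w$ has length $j$. For
each $i$, the previously revealed $i$th coordinate that is nearest to $\pi_it$
lies within $2e^{-n_j}$ of $\pi_it_w$. By (G2) there are at most four such
coordinates. By Lemma \ref{lem:add}, the factor is therefore at most
\[
 \sum_z\min\big(1/h,\ 4\|\xi_w\|/\|\xi_w-z\|\big)^p,
\]
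where $z$ runs over at most $16$ vectors that are determined by the past.

Integrate one term against the density of $\xi_w$. The region
$\|x-z\|\ge\|x\|/2$ contributes at most $64$. On its complement,
$\|x\|\asymp\|z\|$ and $\|x-z\|\le\|z\|$. There, the substitution
$x=z+\|z\|y$ and \eqref{eq:log} bound the contribution by $c\ell/n_j$. The
primed steps are identical. Successive conditioning now yields
\begin{equation}\label{eq:Lambda}
 \E[\EE_k]\le\Lambda_k:=c_0\ell\prod_{j<k}
 \big[c_0(1+\ell/n_j)\big]^{2^{j+1}},
\end{equation}
where $c_0\ge1$ does not depend on $N$.

\emph{Step 2: The two trees separate.} The bound \eqref{eq:Lambda} diverges
with $k$, so we use it only until the trees have separated. Call generation
$k$ \emph{tangled} if $\dist(\pi_iA_k,\pi_iA_k')<4e^{-n_k}$ for some $i$. If
it is not tangled, then (G1), (G2), and Lemma \ref{lem:cluster} give
\begin{equation}\label{eq:untangled}
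 \EE_M\le4^{2^{k+1}}\EE_k\qquad\text{for all }M\ge k.
\end{equation}

Suppose that generation $k$ is tangled. Then at one of the first $2^{k+1}$
steps, a coordinate of the new point falls within $4e^{-n_k}$ of the same
coordinate of an earlier point of the other tree. At these steps the
coordinates have conditional densities at most $e^{3n_k/4}$. So at a given
step this has conditional probability at most $16\cdot2^ke^{-n_k/4}$.

Let $k_*$ be the least $k$ with $n_k\ge16\ell$. Repeat Step 1, bounding the
factor at the distinguished step by $e^{2\ell}$, and sum over the choice of
that step. For $k\ge k_*$ we obtain
\begin{equation}\label{eq:tangled}
 \E[\EE_{k+1};\ k\text{ tangled}]\le32\cdot4^ke^{-n_k/8}\Lambda_{k+1}
 \le32\cdot4^ke^{-2^kN/8}(2c_0)^{2^{k+2}}\Lambda_{k_*}.
\end{equation}

\emph{Step 3: Summation.} Let $M\ge k_*$. Apply \eqref{eq:untangled} with the
first $k\in[k_*,M)$ that is not tangled, or trivially with $k=M$ if there is
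none. Either $k=k_*$, or $k>k_*$ and generation $k-1$ is tangled. Hence
\[
 \E[\EE_M]\le4^{2^{k_*+1}}\Lambda_{k_*}
 +\sum_{k\ge k_*}4^{2^{k+2}}\E[\EE_{k+1};\ k\text{ tangled}].
\]
Fix $N$ so large that
$\sum_{k\ge0}32\cdot4^k(8c_0)^{2^{k+2}}e^{-2^kN/8}\le1$. By
\eqref{eq:tangled},
\[
 \E[\EE_M]\le2\cdot4^{2^{k_*+1}}\Lambda_{k_*}
 =32c_0\ell\prod_{j<k_*}\big[4c_0(1+\ell/n_j)\big]^{2^{j+1}}.
\]
By \eqref{eq:Lambda}, this holds for $M<k_*$ as well. If $j<k_*$, then
$32\ell/n_j\ge2$, so the expression in brackets is at most $(32\ell/n_j)^c$.
Finally,
\[
 \sum_{j<k_*}2^j\log(32\ell/n_j)\le\int_1^{32\ell}\nu(x)\,\frac{dx}{x}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $b:=\lambda/(65c_1)$, and define
\[
 m_j:=\min\{x\ge1:\ b\psi(x)\ge2^j\},\qquad n_j:=\max(2^jN,m_j).
\]
If $m_j>1$, then $b\psi(m_j)=2^j$, and $m_{j+1}\ge2m_j$ by \eqref{eq:psi}. If
$m_j=1$, then $n_j=2^jN$. So \eqref{eq:nj} holds. Moreover, $\nu\le2b\psi$.
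Proposition \ref{pr:energy} and \eqref{eq:psi} now give
\begin{equation}\label{eq:Ef}
 \sup_M\E[\EE_M]\le C\ell\,e^{64c_1b\Psi(\ell)}\le C'f_\varphi(h)^\lambda,
\end{equation}
where $C$ and $C'$ depend only on $\varphi$ and $\lambda$.

Let $\mu$ be a probability measure on $F$ of finite
$f_\varphi^\lambda$-energy. It has no atoms. Write
$\Sigma_A:=\Cov(X(A))$, and define
\[
 \Phi_\e(s,A):=\frac{\gamma_{\e\Sigma_A}(X_s(A))}{\gamma_{(1+\e)\Sigma_A}(0)},
 \qquad S_{M,\e}:=\int\E_\xi\big[\Phi_\e(s,A_M)\big]\,\mu(ds),
\]
where $\E_\xi$ integrates over $\xi$ only. By \eqref{eq:conv},
$\E\Phi_\e(s,A)=1$. For $s\ne u$ the same formula shows that
$\E[\Phi_\e(s,A)\Phi_\e(u,A')]$ equals \eqref{eq:E} with $\rho/(1+\e)$ in
place of $\rho$. This is at most $\EE(A,A')$. Thus $\E S_{M,\e}=1$, and by
\eqref{eq:Ef} the second moments of $S_{M,\e}$ are bounded uniformly in $M$
and $\e$. So there is $\eta>0$ such that $\P\{S_{M,\e}\ge\frac12\}\ge\eta$
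for all $M$ and $\e$.

Consider the compact sets
\[
 \{(s,\xi)\in F\times\Xi:\ X_s=0\text{ on }A_M(\xi)\},
\]
which decrease with $M$. If the $M$th set is empty, then $S_{M,\e}\to0$ as
$\e\to0$. Hence each is non-empty with probability at least $\eta$, and so
is their intersection. On that event, some $X_s$ with $s\in F$ vanishes on
some $A_\infty(\xi)$.

It remains to bound $\HH_\varphi(A_\infty)$ from below, for every $\xi$. Give
each cube of generation $j$ the mass $2^{-j}$. This defines a probability
measure on $A_\infty$. By (G1) and (G2), a set of diameter
$r\in(e^{-n_{j+1}},e^{-n_j}]$ meets at most one such cube. Its mass is thus
at most $2^{-j}\le2^{-j}\psi(n_{j+1})\varphi(r)$. Consequently,
\[
 \frac1{\HH_\varphi(A_\infty)}\le\limsup_{j\to\infty}2^{-j}\psi(n_{j+1})
 =\max(2N\alpha,\,2/b),\qquad\alpha:=\lim_{x\to\infty}\frac{\psi(x)}x.
\]
Since $\Psi(x)\ge\alpha(x-1)$, the measure $\mu$ has finite
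$|h|^{-\alpha\lambda}$-energy. By Taylor's theorem [Appendix \ref{app:A}],
$\alpha\lambda<1$. Therefore
$\HH_\varphi(A_\infty)\ge\lambda/\max(2N,130c_1)$.
\end{proof}

\section{The Upper Bound, and Proof of Theorem \ref{thm:max}}\label{sec:upper}

Fix an interval $J=[t_-,t_+]\subset(0,\infty)$ and a number $\beta>1$. Let
$W$ be standard Brownian motion in $\R^d$. Call a compact set
$\Gamma\subset\R^d$ \emph{$(\beta,m)$-thin} if
\begin{equation}\label{eq:thin}
 \sup_{x\in\R^d}\P\{x+W(t)\in\Gamma\text{ for some }t\in[e^{-y},t_+]\}
 \le\frac{\beta y}{m}\qquad\text{for all }y\in[m^{1/2},m].
\end{equation}
The first estimate below is in the spirit of the excursion bound of Bass,
Burdzy, and Khoshnevisan \cite{BBK}, where the factor $e$ also arises. The
second uses many scales at once.

\begin{lem}\label{lem:gaps}
Let $\Gamma$ be $(\beta,m)$-thin, let $x\in\R^d$, and put
$Z:=\{t\in J:\ x+W(t-t_-)\in\Gamma\}$.
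\begin{enumerate}
\item[(a)] If $m\ge(e\beta)^2$, then
$\P\{\K_Z(e^{-m/(e\beta)})>k\}\le e^{-k}$ for all integers $k\ge1$.
\item[(b)] If $\varphi$ is admissible, $b>0$, and $m\ge m_0(\beta,\varphi,b)$,
then
\[
 \P\big\{\K_Z(e^{-y})\ge b\psi(y)+2\text{ for all }y\in[m^{1/2},m]\big\}
 \le\exp\Big(-\frac{b\Psi(m)}{36\beta}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_1,\dots,x_k\in[m^{1/2},m]$. We claim that
\begin{equation}\label{eq:chain}
 \P\big\{\exists\,z_0,\dots,z_k\in Z:\ z_i-z_{i-1}\ge e^{-x_i}
 \text{ for all }i\big\}\le\prod_{i\le k}\frac{\beta x_i}m.
\end{equation}
Indeed, let $\sigma_0:=\inf Z$, and let $\sigma_i$ be the first point of $Z$
at or after $\sigma_{i-1}+e^{-x_i}$. On the event in question,
$\sigma_i\le z_i\le t_+$ for all $i$. So \eqref{eq:chain} follows from the
strong Markov property and \eqref{eq:thin}. Taking $x_i=m/(e\beta)$ proves (a).

For (b), put $\theta:=1/(12\beta)$ and $y_l:=\theta^lm$. Let $l_*$ be the
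largest $l$ with $y_l\ge m^{1/2}$. For $1\le l\le l_*$ put
$k_l:=\lceil b\psi(y_l)\rceil$. On the event in (b), $Z$ contains an
$e^{-y_l}$-separated set $S_l$ of $k_l+1$ points. If $m$ is large, then
$S:=\bigcup_lS_l$ has at most $m^2\le e^{y_l}$ points. Hence, between any two
consecutive points of $S_l$, the set $S$ has a gap of length at least
$e^{-2y_l}$.

Define the \emph{rank} of a gap of $S$ to be the number of $l\in[1,l_*]$ for
which its length is at least $e^{-2y_l}$. The ranks sum to some
$j\ge k:=\sum_lk_l$. The positive ranks $l_1,l_2,\dots$, read from left to
right, form one of the $2^{j-1}$ compositions of $j$. By \eqref{eq:chain}, a
given composition can be realized with probability at most
$\prod_i2\beta\theta^{l_i}\le6^{-j}$. So the probability in (b) is at most
$\sum_{j\ge k}2^{j-1}6^{-j}\le e^{-k}$.

Finally, $\Psi(y_{l-1})-\Psi(y_l)\le\psi(y_l)/\theta$, and
$y_{l_*}\le m^{2/3}$ for large $m$. By \eqref{eq:psi},
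\[
 k\ge b\theta\big(\Psi(m)-\Psi(m^{2/3})\big)\ge b\theta\Psi(m)/3.
 \qedhere
\]
\end{proof}

We apply this in two settings. Either $\Gamma_s:=\{0\}$ for all $s$, or
$\Gamma_s:=W_s(I)$ for a fixed compact interval $I\subset(0,t_-)$. Let
$\Gamma_{s,m}$ be the closed $e^{-m/2}$-neighborhood of $\Gamma_s$, and put
\[
 Z(s):=\{t\in J:\ W_s(t)\in\Gamma_s\},\qquad
 Z_m(s):=\{t\in J:\ W_s(t)\in\Gamma_{s,m}\}.
\]
By H\"older continuity, for each $\eta>0$, almost surely for all large $m$,
\begin{equation}\label{eq:incl}
 Z(s)\subseteq Z_m(u)\qquad\text{whenever }|s-u|\le e^{-(1+\eta)m}.
\end{equation}

\begin{prop}\label{pr:upper}
Suppose that almost surely, for all large $m$, the set $\Gamma_{s,m}$ is
$(\beta,m)$-thin for every $s\in[1,2]$. Then for every admissible $\varphi$
and every $F\subseteq[1,2]$, almost surely,
\begin{gather}
 \limsup_{r\to0}\ \sup_{1\le s\le2}\frac{\K_{Z(s)}(r)}{\log(1/r)}\le e\beta,
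 \label{eq:up1}\\
 \sup_{s\in F}\ \liminf_{r\to0}\varphi(r)\K_{Z(s)}(r)
 \le72\beta\Delta_\varphi(F).\label{eq:up2}
\end{gather}
\end{prop}

\begin{proof}
The set $\Gamma_{u,m}$ is determined by $W_u$ up to time $t_-$. By the Markov
property, the bounds of Lemma \ref{lem:gaps} hold for $Z_m(u)$, provided that
we intersect the events with $\{\Gamma_{u,m}\text{ is $(\beta,m)$-thin}\}$. By
hypothesis, this restriction does not affect the Borel--Cantelli arguments
below.

For integer $m$, let $u$ run over an $e^{-(1+\eta)m}$-net of $[1,2]$ with
$O(e^{(1+\eta)m})$ points. Use Lemma \ref{lem:gaps}(a) with
$k=\lceil(1+2\eta)m\rceil$. The resulting probabilities are summable over $u$
and $m$. By \eqref{eq:incl}, almost surely for all large $m$,
\[
 \sup_{1\le s\le2}\K_{Z(s)}(e^{-m/(e\beta)})\le(1+2\eta)m+1.
\]
Since $\K$ is monotone in $r$ and $\eta$ is arbitrary, \eqref{eq:up1} follows.

Next let $\lambda>\Delta_\varphi(F)$ and $b:=72\beta\lambda$. By
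\eqref{eq:frost}, there are $u_i\in F$ and positive $r_i\to0$ such that
$\sum_if_\varphi(r_i)^{-\lambda}<\infty$, and every $s\in F$ satisfies
$|s-u_i|\le r_i$ for infinitely many $i$. Put $m_i:=\frac12\log(1/r_i)$. For
large $i$, the bound of Lemma \ref{lem:gaps}(b) for $Z_{m_i}(u_i)$ is
\[
 e^{-2\lambda\Psi(m_i)}\le Ce^{-\lambda\Psi(2m_i)}=Cf_\varphi(r_i)^{-\lambda}.
\]
So a.s.\ only finitely many of the corresponding events occur. On the other
hand, if $s\in F$ and $\liminf_{r\to0}\varphi(r)\K_{Z(s)}(r)>b$, then
$\K_{Z(s)}(e^{-y})\ge b\psi(y)+2$ for all large $y$. By \eqref{eq:incl} with
$\eta=1$, infinitely many of the events would occur. This proves
\eqref{eq:up2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauge} (The Upper Bound) and of
Theorem \ref{thm:max}]
Let $d=2$ and $\Gamma_s=\{0\}$, so that $Z(s)=T(s)\cap J$. By Lemma
\ref{lem:plane}, Proposition \ref{pr:upper} applies with every $\beta>1$. We
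obtain \eqref{eq:e} from \eqref{eq:up1}. From \eqref{eq:up2} and
\eqref{eq:HK} we obtain $\HH_\varphi(T(s)\cap J)\le72\Delta_\varphi(F)$ for
all $s\in F$. Let $J\uparrow(0,\infty)$ to finish the proof of Theorem
\ref{thm:gauge}.

If the lower limit in \eqref{eq:all} is zero, then \eqref{eq:e} and
\eqref{eq:HK} show that $\HH_\varphi(T(s))=0$ for all $s$. If it is positive,
then $\HH_\varphi\ge c\HH_{1/U_0}$, and we apply Theorem \ref{thm:gauge} to
the gauge $1/U_0$ and to $F=[1,2]$. The null set does not depend on $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{thm:inf}}\label{sec:inf}

If $d=1$, all three statements are true. If $d\ge3$, all three are false, by
Theorem \ref{thm:k} with $k=2$ and Taylor's theorem. So let $d=2$. Clearly
(ii) implies (i).

Assume (i). On an event $G$ of positive probability, select $\tau\in F$
measurably so that $T(\tau)$ is infinite. For each $k\ge1$, Proposition
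\ref{pr:select} provides $G_k\subseteq G$ such that
$\P(G\setminus G_k)<2^{-k-1}\P(G)$ and $\P(\{\tau\in\cdot\}\cap G_k)$ has
finite $U_0^k$-energy. The event $\bigcap_kG_k$ has positive probability. The
conditional law of $\tau$ given this event satisfies (iii).

Now let $\mu$ be as in (iii). By dominated convergence, we can choose
$x_1\ge2$ and $x_{k+1}\ge2x_k$ such that
\[
 \iint_{\{U_0(s-u)\ge x_k\}}U_0(s-u)^{k+1}\,\mu(ds)\,\mu(du)\le2^{-k}
 \qquad\text{for all }k\ge1.
\]
The function $\psi(x):=1+\sum_{k\ge1}\min(1,x/x_k)$ defines an admissible
gauge $\varphi$. If $x_k\le x<x_{k+1}$, then
\[
 \Psi(x)\le(k+1)\log x+\sum_{j>k}\frac{x}{x_j}\le(k+1)\log x+2.
\]
Hence $\mu$ has finite $f_\varphi$-energy. By Theorem \ref{thm:lower} and
Lemma \ref{lem:01}, there is a.s.\ an $s\in F$ with $\HH_\varphi(T(s))>0$.
This $T(s)$ is an uncountable Borel set, and (ii) follows.\qed

\section{Double Points of the Slices}\label{sec:double}

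\begin{proof}[Proof of Theorem \ref{thm:double}]
Let $d\ge4$. We first rule out triple points. Let $L$ have the rows
$(1,-1,0)$ and $(0,1,-1)$. For $0<h\le1$, integration over $[0,h]^3$ gives
$g_L(h)\ge ch^{3-d}\ge c/h$. By Theorem \ref{thm:L} and Taylor's theorem,
almost surely no slice takes the same value at three positive times.

Consequently, $k$ distinct elements of $\Y(s)$ involve $2k$ distinct times.
Thus $\{s:\ \#\Y(s)\ge k\}=\mathcal Z_L$ a.s., where
$Lx:=(x_{2i}-x_{2i-1})_{i\le k}$. For this $L$ and $|h|\le1$,
\[
 g_L(h)=\Big(\int_{[0,1]^2}(2|h|+x_1+x_2)^{-d/2}\,dx\Big)^k
 \asymp U_{(d-4)/2}(h)^k.
\]
So Theorem \ref{thm:L} gives the analogue of Theorem \ref{thm:k}. When
$d\ge5$, the case $k=2$ shows that the analogues of (i)--(iii) in Theorem
\ref{thm:inf} all fail. When $d=4$, the argument of Section \ref{sec:inf}
applies with these matrices $L$, and with $p=2$ in Theorem \ref{thm:lower}.
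Note here that $t\mapsto(3-t_1,3+t_2)$ maps $X_s^{-1}\{0\}$ isometrically
into $\Y(s)$.

From now on let $d=4$. Theorem \ref{thm:lower} and Lemma \ref{lem:01} give
the existence assertions in (1) and (2). For the upper bounds, it suffices to
consider $\Y'(s):=\Y(s)\cap(I\times J)$, with $I$ and $J$ as in Section
\ref{sec:upper}. Take $\Gamma_s=W_s(I)$, so that $Z(s)=\pi_2\Y'(s)$. By Lemma
\ref{lem:four}, Proposition \ref{pr:upper} applies.

Almost surely, the following holds for all small $r$ and all $s\in[1,2]$. We
can cover $Z(s)$ by $\K_{Z(s)}(r)$ intervals of radius $r$, and $W_s$ maps
each of them into a ball of radius $r^{1/3}$. By Lemma \ref{lem:reg}(c), the
times in $I$ at which $W_s$ visits such a ball can be covered by $R$
intervals of radius $r^{1/4}$. Therefore
\[
 \K_{\Y'(s)}(3r^{1/4})\le R\,\K_{Z(s)}(r).
\]
Now \eqref{eq:up1} gives the entropy bound in (2), and \eqref{eq:HK}
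completes the proof of (2). If $\varphi$ is admissible, then
$\varphi(6r^{1/4})\le5\varphi(r)$ for small $r$. So \eqref{eq:up2} and
\eqref{eq:HK} show that $\HH_\varphi(\Y'(s))=0$ for all $s\in F$ when
$\Delta_\varphi(F)=0$. This proves (1).
\end{proof}

\section{Open Problems}\label{sec:open}

Let $d=2$. By Lemma \ref{lem:01} and Theorem \ref{thm:max},
$\kappa:=\sup_{s>0}\HH_{1/U_0}(T(s))$ is a.s.\ a constant in $(0,e]$. The
constants in our upper and lower bounds do not match, which leaves the
following questions.

\begin{pbm}
What is the value of $\kappa$?
\end{pbm}

\begin{pbm}
For $0<a<\kappa$, does $\{s:\ \HH_{1/U_0}(T(s))\ge a\}$ have Hausdorff
dimension $1-a/\kappa$?
\end{pbm}

The linear spectrum found in \cite{ZZ} for planar Brownian motion suggests
that it does.

\appendix
\section{Capacity, Measure, and Entropy}\label{app:A}

For a kernel $g:\R\to[0,\infty]$, the \emph{$g$-energy} of a measure $\mu$ is
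$\iint g(s-u)\,\mu(ds)\,\mu(du)$. The \emph{capacity} $\Cp_g(F)$ is the
reciprocal of the infimum of the energies of probability measures on $F$.
\emph{Taylor's theorem} \cite[Appendix C]{KhBook} states that
$\Cp_{U_\beta}(F)=0$ for all compact $F\subset\R$ and all $\beta\ge1$.

A \emph{gauge} is a non-decreasing function $\varphi:\R_+\to\R_+$ with
$\varphi(0+)=0$. The \emph{Hausdorff measure} $\HH_\varphi(E)$ is the limit,
as $r\to0$, of the infimum of $\sum_i\varphi(\operatorname{diam}E_i)$ over
covers of $E$ by sets of diameter at most $r$. The \emph{Kolmogorov entropy}
$\K_E(r)$ is the largest number of points of $E$ that are $r$-separated, that
is, at mutual distance at least $r$. The balls of radius $r$ about such a
maximal family cover $E$. Hence
\begin{equation}\label{eq:HK}
 \HH_\varphi(E)\le\liminf_{r\to0}\varphi(2r)\K_E(r).
\end{equation}

\emph{Frostman's lemma} \cite[Section II]{Carleson} states that if $\chi$ is
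a continuous gauge and $\HH_\chi(F)>0$, then some probability measure $\mu$
on $F$ satisfies $\mu([s-r,s+r])\le c\chi(r)$ for all $s$ and $r$. Take
$\chi=f_\varphi^{-\lambda}$. Then
$\mu\{u:\ f_\varphi(s-u)\ge y\}\le cy^{-\lambda}$ for $y>1$, so $\mu$ has
finite $f_\varphi^{\lambda'}$-energy for every $\lambda'<\lambda$. Thus,
\begin{equation}\label{eq:frost}
 \lambda>\Delta_\varphi(F)\ \Longrightarrow\ \HH_{f_\varphi^{-\lambda}}(F)=0.
\end{equation}

\section{Hitting Estimates in Dimensions Two and Four}

We use the notation of Section \ref{sec:upper}.

\begin{lem}\label{lem:plane}
Let $d=2$ and $\beta>1$. For all large $m$, the closed disc of radius
$e^{-m/2}$ about the origin is $(\beta,m)$-thin.
\end{lem}

\begin{proof}
Put $\e:=e^{-m}$ and $S:=\int_{e^{-y}}^{1+t_+}\gamma_\e(x+W(t))\,dt$. By
\eqref{eq:conv}, $2\pi\E S\le y+\log(1+t_+)$. If $|z|^2\le\e$, then
\[
 2\pi\,\E\int_0^1\gamma_\e(z+W(t))\,dt
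 \ge\int_\e^1\Big(1-\frac{\e}{2t}\Big)\frac{dt}t\ge m-\frac12.
\]
By the strong Markov property, the probability in \eqref{eq:thin} is at most
$(y+\log(1+t_+))/(m-\frac12)$. Now use $y\ge m^{1/2}$.
\end{proof}

For the rest of this appendix $d=4$. The function $|z|^{-2}$ is
superharmonic, and its average against a centered Gaussian law is largest at
the origin. Hence
\begin{equation}\label{eq:green}
 \E|z+W(r)|^{-2}\le\min\Big(\frac1{|z|^2},\frac1{2r}\Big)\le\frac2{|z|^2+r}.
\end{equation}
Define the smoothed potential of a slice by
\[
 V_{s,y}(x):=\int_0^{t_-}\frac{dv}{|W_s(v)-x|^2+e^{-y}}.
\]

\begin{lem}\label{lem:reg}
There is a constant $R\ge1$ such that almost surely, for all large $y$ and
all $s\in[1,2]$:
\begin{enumerate}
\item[(a)] $V_{s,y}\le Ry$ on $\R^4$;
\item[(b)] $V_{s,y}\ge y/R$ on $W_s(I)$;
\item[(c)] $W_s$ visits no ball of radius $e^{-y/3}$ at more than $R$ times
in $I$ that are $e^{-y/4}$-separated.
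\end{enumerate}
\end{lem}

\begin{proof}
First let $y$ be a large integer, and fix $s\in[1,2]$, $t\in I$, and
$|x|\le y$. We give three bounds, each of which fails with probability
$O(e^{-20y})$.

The function $f(z):=(|z-x|^2+e^{-y})^{-1/2}$ has Laplacian at most $-f^3$. So
$f(W_s(v))\exp(\frac12\int_0^vf(W_s)^2)$ is a positive supermartingale, whose
initial value is at most $e^{y/2}$. If $|W_s(t_-)|\le y$, then
$f(W_s(t_-))\ge1/(3y)$. Therefore
\[
 \P\{V_{s,y}(x)>50y\}\le3ye^{y/2-25y}+\P\{|W_s(t_-)|>y\}=O(e^{-20y}).
\]

Next define $S\ge0$ by
\[
 S^2:=\int_{e^{-y}}^1\frac{|W_s(t+v)-W_s(t)|^2}{v^2}\,dv,
\]
so that $\E[S^2]=4y$. By Hardy's inequality, the seminorm $S$ is at most
twice the Cameron--Martin norm. Gaussian concentration
\cite[Section 7.1]{Ledoux} then gives $\P\{S>\E S+a\}\le e^{-a^2/8}$. So
$S\le15y^{1/2}$ except with probability $e^{-21y}$. Put
$\delta:=\min(1,t_--\max I)$. When $S\le15y^{1/2}$, the Cauchy--Schwarz
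inequality on $[e^{-y},\delta]$ gives
\[
 V_{s,y}(W_s(t))\ge\frac{(y+\log\delta)^2}{1+S^2}\ge\frac{y}{300}.
\]

Finally, put $\varrho:=2e^{-y/3}$ and $r:=e^{-(y+1)/4}$. By \eqref{eq:green},
Brownian motion from any starting point visits a given ball of radius
$\varrho$ after time $r$ with probability at most
$\varrho^2/(2r)\le3e^{-5y/12}$. So $W_s$ visits the ball of radius $\varrho$
about $x$ at more than $50$ $r$-separated times with probability
$O(e^{-20y})$.

Let $(s,t,x)$ run over a grid of mesh $e^{-2y}$, which has $O(y^4e^{12y})$
points. By the Borel--Cantelli lemma, almost surely the three bounds hold at
all grid points for all large integers $y$. By H\"older continuity, moving to
a nearest grid point changes $W_s(v)$, $W_s(t)$, and $x$ by $o(e^{-y/2})$,
uniformly. This changes $V_{s,y}$ by at most a bounded factor, and is
absorbed by the factor $2$ in $\varrho$. Points with $|x|>y$ satisfy (a) and
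(c) for large $y$, because $W_s(v)$ is bounded on $[1,2]\times[0,t_-]$.
Non-integer $y$ are handled by monotonicity.
\end{proof}

\begin{lem}\label{lem:four}
Let $\Gamma_s=W_s(I)$. Almost surely, for all large $m$ and all $s\in[1,2]$,
the set $\Gamma_{s,m}$ is $(6R^2,m)$-thin.
\end{lem}

\begin{proof}
Fix a realization of $B$ for which Lemma \ref{lem:reg} holds for all
$y\ge m^{1/2}$. The function $V_{s,m}$ is positive and superharmonic. By (b),
it is at least $m/(3R)$ on $\Gamma_{s,m}$. The maximal inequality for
positive supermartingales, \eqref{eq:green}, and (a) show that the
probability in \eqref{eq:thin} is at most
\[
 \frac{3R}m\,\E V_{s,m}\big(x+W(e^{-y})\big)\le\frac{6R}m\,V_{s,y}(x)
 \le\frac{6R^2y}m,
\]
where the expectation is over $W$ alone.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK} R. F. Bass, K. Burdzy, and D. Khoshnevisan,
\emph{Intersection local time for points of infinite multiplicity},
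Ann. Probab. \textbf{22} (1994), 566--625.

\bibitem{CM} V. Cammarota and P. M\"orters,
\emph{On the most visited sites of planar Brownian motion},
Electron. Commun. Probab. \textbf{17} (2012); arXiv:1202.1847.

\bibitem{Carleson} L. Carleson,
\emph{Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{CW} K. Chen and G. Woessner,
\emph{Zeros of the Brownian sheet}, arXiv:2405.20019 (2024).

\bibitem{DKNWX} R. C. Dalang, D. Khoshnevisan, E. Nualart, D. Wu, and Y. Xiao,
\emph{Critical Brownian sheet does not have double points},
Ann. Probab. \textbf{40} (2012), 1829--1859.

\bibitem{DM} R. C. Dalang and C. Mueller,
\emph{Multiple points of the Brownian sheet in critical dimensions},
Ann. Probab. \textbf{43} (2015), 1577--1593.

\bibitem{DEK} A. Dvoretzky, P. Erd\H{o}s, and S. Kakutani,
\emph{Points of multiplicity $\mathfrak c$ of plane Brownian paths},
Bull. Res. Council Israel Sect. F \textbf{7} (1958), 175--180.

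\bibitem{FS} P. J. Fitzsimmons and T. S. Salisbury,
\emph{Capacity and energy for multiparameter Markov processes},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{25} (1989), 325--350.

\bibitem{Kechris} A. S. Kechris,
\emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KhBook} D. Khoshnevisan,
\emph{Multiparameter Processes}, Springer, 2002.

\bibitem{Kh} D. Khoshnevisan,
\emph{Slices of a Brownian sheet: new results and open problems},
Seminar on Stochastic Analysis, Random Fields and Applications V,
Progr. Probab. \textbf{59}, Birkh\"auser, 2008, 135--174.
Numbering follows arXiv:math/0510518.

\bibitem{KS} D. Khoshnevisan and Z. Shi,
\emph{Brownian sheet and capacity},
Ann. Probab. \textbf{27} (1999), 1135--1159.

\bibitem{KX} D. Khoshnevisan and Y. Xiao,
\emph{Images of the Brownian sheet},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3125--3151.

\bibitem{Ledoux} M. Ledoux,
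\emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{Lyons} T. J. Lyons,
\emph{The critical dimension at which quasi-every Brownian path is
self-avoiding}, Adv. in Appl. Probab. (1986), suppl., 87--99.

\bibitem{OP} S. Orey and W. E. Pruitt,
\emph{Sample functions of the $N$-parameter Wiener process},
Ann. Probab. \textbf{1} (1973), 138--163.

\bibitem{ZZ} Yingyu Zhao and Yunhao Zhao,
\emph{Angular occupation and level sets of planar Brownian motion},
arXiv:2611.17002 (2026).

\end{thebibliography}
\end{document}
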